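\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Fat de Sitter Black Rings in the Large $D$ Membrane Paradigm:\\ Existence, Uniqueness and Maximal Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The static de Sitter black ring was obtained from the large $D$ membrane paradigm in \cite{M2}, for thickness $R\sim L/\sqrt D$, with ring radius $b=L/\sqrt D$. We follow this solution to thickness of order $L$. We prove that the large $D$ equation for the horizon has a ring profile if and only if $R<L/\sqrt3$, that this profile is unique, and that for $R\ge L/\sqrt3$ the only axisymmetric solutions are Schwarzschild--de Sitter and the uniform black brane. For small $R/L$ the radius is $b^2=(L^2/D)(1+R^2/L^2+\dots)$. For all large $D$ the fat solutions extend to smooth closed static membranes, which have spherical topology but no spherical symmetry. We also obtain infinitely many further static branches, and the sharp bound $3\kappa^2>D^2(L^{-2}+4\Omega^2)$ on the surface gravity of rotating rings.
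\end{abstract}

\section{Introduction}

When the number of dimensions $D$ is large, the field of a black hole is confined to a thin layer around the horizon \cite{EST}, and the horizon can be replaced by a membrane in a fixed background \cite{BDMMS,ESSTT}. A stationary membrane obeys \cite{ESSTT,ST,MT}
\begin{equation}\label{soap}
K=2\kappa\gamma .
\end{equation}
Here $K$ is the trace of the extrinsic curvature, $\kappa$ is the surface gravity, and $1/\gamma$ is the norm of the horizon Killing vector in the background. The second order corrections with a cosmological constant were computed in \cite{BBD}.

In de Sitter space of radius $L$, the expansion can hold a black ring at rest. This was found for thin rings in \cite{CER} and extended to higher spheres in \cite{AO}. Mandlik showed that the ring is absent from the first order membrane paradigm \cite{M1}, and then recovered it at the second order, with $b=L/\sqrt D$, by taking all its dimensions to be of order $L/\sqrt D$ \cite{M2}. These constructions need a thickness much smaller than $L$. They do not say how fat the solution can become, where the family ends, or whether there is only one such family.

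We answer these questions at large $D$. We keep the thickness of order $L$ and magnify a region of width $L/\sqrt D$ around the axis. This is the blob scaling of \cite{AEL}; for its use in curved backgrounds see \cite{LSW,GET}. The resulting equation is equivalent to the one for rotating black holes in flat space. Licht, Luna and Suzuki \cite{LLS} studied that equation perturbatively and numerically, and found branches of ``black ripples'' that leave the Myers--Perry zero modes. Strongly deformed ripples were treated asymptotically in \cite{Suz}. The equation is also a logarithmic Schr\"odinger equation with a repulsive harmonic potential, whose two Gaussian solutions were studied in \cite{CS}. To our knowledge, the existence of the non-Gaussian solutions, the sharpness of the threshold and the uniqueness of the ring had not been proved in any of these settings. We prove all three and apply them to de Sitter space.

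As in \cite{M2}, the starting point is the membrane equation. The theorems below concern \eqref{soap} and its large $D$ limit. Their relation to the Einstein equations is the usual formal $1/D$ expansion.

\section{The calculation}

Set $L=1$ and $D=n+p+2$, with $p\ge2$ fixed and $n$ large. The ring is the case $p=2$, and $p>2$ gives the higher spheres. The static patch is
\begin{equation}
ds^2=dz^2+\sin^2\! z\,d\Omega_{p-1}^2+\cos^2\! z\left(-\cos^2\!\chi\,dt^2+d\chi^2+\sin^2\!\chi\,d\Omega_n^2\right),
\end{equation}
with $0\le z,\chi<\pi/2$. The coordinates of \cite{M2} are $r=\sin z$ and $s=\cos z\sin\chi$. For a static membrane $1/\gamma=N\equiv\cos z\cos\chi$.

A membrane with $SO(p)\times SO(n+1)$ symmetry is a curve in the $(z,\chi)$ plane. Let $\sigma$ be its arclength, and define the angle $\phi$ by $z_\sigma=\cos\phi$, $\chi_\sigma=-\sin\phi/\cos z$. Then \eqref{soap} reads (appendix \ref{simp})
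\begin{equation}\label{exact}
\cos z\,\phi_\sigma=\frac{2\kappa}{\cos\chi}-(n\cot\chi-\tan\chi)\cos\phi+\left[(n+2)\sin z-(p-1)\cos z\cot z\right]\sin\phi .
\end{equation}
We trade $\kappa$ for a thickness $R=\sin\chi_0\in(0,1)$ through
\begin{equation}\label{kap}
2\kappa=\frac{n(1-R^2)}{R}-R,\qquad c\equiv\frac{L^2}{R^2}>1,
\end{equation}
and scale
\begin{equation}\label{scale}
z=\frac{y}{\sqrt n},\qquad \chi=\chi_0+\frac{\tan\chi_0}{n}\,u(y).
\end{equation}
Then $s=R(1+P/n+\dots)$ with $P=u-y^2/2$, and $m=e^P$ is the mass density. As $n\to\infty$, \eqref{exact} becomes
\begin{equation}\label{ueq}
u''+\Big(\frac{p-1}{y}-y\Big)u'+\frac12u'^2+(c+1)u=0,\qquad u'(0)=0 .
\end{equation}
Appendix \ref{simp} checks that the second order terms of the membrane equation do not contribute to this limit.

Differentiating \eqref{ueq} gives a closed equation for $q=u'/y$:
\begin{equation}\label{qeq}
q''+\Big(\frac{p+1}{y}-y+yq\Big)q'+q\,(q+c-1)=0,\qquad q(0)=q_0,\quad q'(0)=0 .
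\end{equation}
Conversely, $q$ determines $u$ through \eqref{ueq}, with $u(0)=-pq_0/(c+1)$.

We call a solution \emph{regular} if it exists for all $y\ge0$. There are two constant solutions. The solution $q=1-c$ is the round Schwarzschild--de Sitter membrane. The solution $q=0$ is the uniform brane $\chi=\chi_0$, which reaches the cosmological horizon at $z=\pi/2$. A \emph{ring profile} is a regular solution for which $q$ has exactly one zero.

\begin{theorem}\label{main}
Let $p\ge2$ and $c>1$. Every non-constant regular solution of \eqref{qeq} has a finite number $j\ge1$ of zeros and tends to $1-c$ as $y\to\infty$, so it has finite mass. Moreover:
\begin{enumerate}
\item[(a)] If $c\le3$, the two constants are the only regular solutions.
\item[(b)] If $c>3$, there is exactly one ring profile. It depends continuously on $c$, and tends locally uniformly to the uniform brane as $c\downarrow3$.
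\item[(c)] For every $j\ge1$ and $c>2j+1$ there is a regular solution with exactly $j$ zeros.
\item[(d)] For $c\ge10$ the function $P$ of the ring profile increases up to a point $y_0>0$ and decreases after it. As $c\to\infty$,
\begin{equation}\label{thin}
y_0^2=p-1+\frac{5-2p}{c}+O(c^{-3/2}),\qquad P'=-c\,(y-y_0)+O(1),
\end{equation}
the second estimate being uniform on compact subsets of $(0,\infty)$. For $p=2$ and all $c\ge10$, one has $1-100/c^2<y_0^2<1+20/c$.
\end{enumerate}
\end{theorem}

The proof is in appendix \ref{sol}. In physical terms, the static ring profile exists exactly when
\begin{equation}
R<\frac{L}{\sqrt3},\qquad\text{that is,}\qquad \kappa>\frac{D}{\sqrt3\,L},
\end{equation}
at leading order in $D$. This is thicker by a factor of order $\sqrt D$ than the regime of \cite{M2}.

As in \cite{M2}, define the ring radius $b$ as the value of $r$ at which $s$ is largest. For $p=2$, part (d) gives
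\begin{equation}\label{radius}
b^2=\frac{L^2}{D}\left[1+\frac{R^2}{L^2}+O\Big(\frac{R^3}{L^3}\Big)\right],\qquad s\simeq R-\frac{(r-b)^2}{2R}.
\end{equation}
The leading term is the equilibrium condition of \cite{M2}, and the shape is the top of the circle $s^2+(r-b)^2=R^2$ found there. The next term is the finite thickness correction. For general $p$ the leading term is $b^2=(p-1)L^2/D$, the large $D$ limit of the result of \cite{AO}.

The profiles describe only the region $z\sim n^{-1/2}$, so one must ask whether they belong to closed membranes. They do.

\begin{theorem}\label{closed}
Fix $p\ge2$ and $c>3$, and define $\kappa$ by \eqref{kap}. For all sufficiently large $n$, the static equation \eqref{soap} has a smooth, closed, embedded solution inside the cosmological horizon, with topology $S^{D-2}$, which is not spherically symmetric. These solutions can be chosen so that, in the variables \eqref{scale}, they converge locally uniformly to the ring profile as $n\to\infty$.
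\end{theorem}

The proof is in appendix \ref{close}.

Rotation can be included with little extra work. For $p=2$ and angular velocity $\Omega$, one has $\gamma^{-2}=N^2-\Omega^2\sin^2z$. Write $c_0=L^2/R^2$. The same limit of \eqref{soap} gives
\begin{equation}\label{rot}
P''+\frac{P'}{y}+\frac12P'^2+(c_0+1)P+\frac{c_0(1+\Omega^2L^2)}{2}\,y^2+2=0 .
\end{equation}
A rescaling of $y$ and a shift of $P$ turn this into the static equation, with $c>1$ determined by
\begin{equation}\label{map}
\frac{c}{(c+1)^2}=\varpi^2\equiv\frac{c_0(1+\Omega^2L^2)}{(c_0+1)^2}=\frac{L^{-2}+\Omega^2}{4\kappa^2/D^2+4L^{-2}} .
\end{equation}
This needs $\varpi^2<1/4$. For $\varpi^2\ge1/4$ there is no non-Gaussian regular solution (appendix \ref{norot}). Since $c>3$ means $\varpi^2<3/16$, Theorem \ref{main} shows that a ring profile exists, and is unique, exactly when
\begin{equation}\label{bound}
3\kappa^2>D^2\left(\frac1{L^2}+4\Omega^2\right).
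\end{equation}
In the thin limit the rescaling gives $b^{-2}=D(L^{-2}+\Omega^2)$, in agreement with the large $D$ limit of \cite{CER}.

\section{Discussion}

The static ring of \cite{M2} matches onto the thin end of a single branch, which runs up to $R=L/\sqrt3$. The branch ends on the uniform de Sitter brane, at its zero mode $q\propto1-y^2/(p+2)$, and not on Schwarzschild--de Sitter. Each further threshold $R=L/\sqrt{2j+1}$ brings in another static solution, so the number of static solutions grows without bound as $R/L\to0$.

The name ``ring profile'' refers to the distribution of mass. At fixed $R/L$ the horizon is a sphere, with a dimple on the axis when $R/L$ is small. By appendix \ref{thinapp}, the relative depth of the dimple for $p=2$ and $1\ll c\ll D$ is about $c/2D$. It becomes of order one when $R\sim b$. This is the regime of \cite{M2}, whose membrane is a torus for $R<b$. The two descriptions agree where they overlap, by \eqref{radius}. The change of topology itself is outside the membrane approximation \cite{ES}, and we have not described it.

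The fat solutions are of interest in their own right. At large $D$ they describe static vacuum black holes with one connected horizon, of size comparable to $L$, that are not Schwarzschild--de Sitter. The static solutions of \cite{DGSW,McC} instead contain several black holes.

With $x=\sqrt{c+1}\,y$ and $p=2$, the equation for $P$ is the flat space equation of \cite{LLS} with angular velocity $\varpi$. Theorem \ref{main} therefore proves that ripples exist for every $0<\varpi<\sqrt{2j+1}/(2j+2)$, as the numerics of \cite{LLS} suggested, and that the first one is unique. That paper also reports very short branches on the other side of each zero mode. By part (a), the first of these cannot consist of solutions defined for all $y$.

We have not proved uniqueness for $j\ge2$, and we have not studied dynamical stability. Theorem \ref{closed} is proved only for static membranes.

\appendix

\section{Simplification of the membrane equations}\label{simp}

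The outward unit normal is $\sin\phi\,\partial_z+(\cos\phi/\cos z)\,\partial_\chi$. The trace $K$ is the geodesic curvature $\phi_\sigma-\tan z\sin\phi$ of the curve, plus the logarithmic normal derivative of $N\sin^{p-1}\!z\,(\cos z\sin\chi)^n$. Thus
\[
K=\phi_\sigma+\left[(p-1)\cot z-(n+2)\tan z\right]\sin\phi+\frac{\cos\phi}{\cos z}\,(n\cot\chi-\tan\chi),
\]
and $KN=2\kappa$ is \eqref{exact}.

With \eqref{scale} we have $\phi=-\tan\chi_0\,u'/\sqrt n+\dots$. By \eqref{kap}, $2\kappa/\cos\chi_0=n\cot\chi_0-\tan\chi_0$. Up to $O(1/n)$, the terms of \eqref{exact} are
\begin{align*}
\cos z\,\phi_\sigma&=-\tan\chi_0\,u'',\\
\frac{2\kappa}{\cos\chi}-(n\cot\chi-\tan\chi)\cos\phi&=\tan\chi_0\Big[(c+1)u+\frac12u'^2\Big],\\
\left[(n+2)\sin z-(p-1)\cos z\cot z\right]\sin\phi&=\tan\chi_0\Big(\frac{p-1}{y}-y\Big)u' .
\end{align*}
This gives \eqref{ueq}. Rotation replaces $2\kappa/\cos\chi$ by $2\kappa(\cos^2\chi-\Omega^2\tan^2z)^{-1/2}$. It adds $c_0\Omega^2y^2/2$ to \eqref{ueq}, which gives \eqref{rot}.

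Now consider the second order equation of \cite{BBD}, in the static form given in appendix A of \cite{M2}. Let $U$ be the membrane velocity and $i$ a spatial index. The terms containing $U\cdot\nabla K$, $\nabla^\beta K\nabla_\beta U_i$ or $K^{\alpha\beta}\nabla_\alpha\nabla_\beta U_i$ are odd under $t\to-t$ and vanish. What remains is
\begin{multline*}
\partial_i\ln\frac K\gamma=-\frac{\partial_i\nabla^2K}{K^3}+\frac{\partial_i(K_{\alpha\beta}K^{\alpha\beta}K)}{K^3}\\
-3\Big(\frac{U\cdot K\cdot U}{K}+\frac1{D-3}\Big)\partial_i\ln\gamma-\frac{D-1}{K^2L^2}\,\partial_i\ln\frac{K}{\gamma^2}.
\end{multline*}
In the scaling \eqref{scale}, both $K$ and $K_{\alpha\beta}K^{\alpha\beta}$ are constants of order $n$ plus functions of $y$ of order one. The function $\ln\gamma$ varies at order $1/n$, while $\partial_i\sim\sqrt n$ and $\nabla^2\sim n$. The left side is therefore of order $n^{-1/2}$, and each term on the right is of order $n^{-3/2}$. So \eqref{ueq} is not corrected at this order.

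\section{Detailed solution}\label{sol}

The existence proof is a shooting argument with a count of zeros, in the manner of \cite{MTW}. The uniqueness proof uses a monotone auxiliary function, a strategy familiar from \cite{Kw}. The particular functions below are adapted to \eqref{qeq}.

\subsection{Regular solutions}

Put $Y=q+c-1$. Since $P'=y(q-1)$, equation \eqref{qeq} can be written as
\begin{equation}\label{div}
(y^{p+1}m\,q')'=-y^{p+1}m\,qY .
\end{equation}
Solutions are analytic in $y^2$ near $0$ and depend continuously on $(q_0,c)$. From now on $q$ is non-constant, so the zeros of $q$ and $Y$ are simple. Where $Y>0$, a critical point of $q$ is a strict maximum if $q>0$ and a strict minimum if $q<0$.

\begin{lemma}\label{L1}
A solution continues as long as $Y>0$, and it is regular if and only if $Y>0$ everywhere. A regular solution that is eventually monotone decreases to $1-c$.
\end{lemma}

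\begin{proof}
Where $Y>0$ and $q'>0$ we have $q''\le cyq'+(c-1)^2/4$. So $q$ is bounded on bounded intervals. The equation is then linear in $q'$ with bounded coefficients, and the solution continues.

If $Y\le0$ somewhere, the solution enters the region $Y<0$, $q'<0$, and by \eqref{div} it stays there. If it existed for all $y$, then $v=1-q$ would be increasing with $v''\ge vv'$ for large $y$. Hence $v\to\infty$ and $v'\ge v^2/2-\text{const}$, which forces blow-up at finite $y$.

Let $q$ be regular and eventually monotone. It cannot increase to $+\infty$, because $q''\le-qY$ when $q>1$ and $q'\ge0$. So it has a finite limit $q_\infty$, and $\int^y \bar y\,|q'|\,d\bar y=o(y)$. Integrating \eqref{qeq} gives $q'=-q_\infty(q_\infty+c-1)y+o(y)$, so $q_\infty$ is $0$ or $1-c$. If $q_\infty=0$, then $qq'<0$ eventually, and $|y^{p+1}mq'|$ increases by \eqref{div}. Since $m$ decays like a Gaussian, $|q'|\to\infty$, which is impossible.
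\end{proof}

Let a dot denote $y\,d/dy$. Where $Y>0$ define
\[
G=-\frac{\dot Y}{Y},\quad \delta=1-G,\quad a=c\delta-1,\quad Z=y^2Y,\quad X=\dot G .
\]
Then $G(0)=0$ and $\dot Z=(2-G)Z$, and \eqref{qeq} becomes
\begin{equation}\label{X}
X=-G(p-G)+y^2(G+q\delta)=-G(p-G)+\delta Z-y^2a .
\end{equation}
Differentiating once more, and using \eqref{X} to eliminate $Z$, gives
\begin{equation}\label{Xdot}
\dot X=H(G,X)-\frac{y^2\Psi}{\delta},\qquad \Psi\equiv G\delta a-X,
\end{equation}
where
\[
H(G,X)=(2G-p)X+\Big(2-G-\frac X\delta\Big)\big(X+G(p-G)\big).
\]

\begin{lemma}\label{L2}
Let $Y(0)>0$. If $G$ reaches $1-1/c$, then from that point $q$ decreases until $Y$ vanishes at a finite $y$. Consequently, on a regular solution $\delta>1/c$, $a>0$, and $Z$ increases to $\infty$.
\end{lemma}

\begin{proof}
On the level $G=1-1/c$ we have $X=Z/c-\text{const}$. On the level $G=1$ we have $X=y^2-(p-1)$. The second expression is strictly increasing, and so is the first while $G<2$. Hence $G$ crosses each level the first time it reaches it, and does not return.

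Between the two levels $X\ge-p+\min(Z/c,y^2)$, which tends to $\infty$. So $G$ passes $1$. If $Y$ stayed positive, then $Y=O(1/y)$, and eventually $q<0$ and $y^2>p$. Then \eqref{X} gives $\dot G\ge G^2$, so $G$ blows up at finite $y$. This is impossible while $Y>0$.
\end{proof}

\begin{lemma}\label{L3}
There is $y_*=y_*(c,p)$ with the following property. If $q$ has a positive maximum at $y\ge y_*$, with $Y>0$ up to that point, then $q$ decreases from there until $Y$ vanishes.
\end{lemma}

\begin{proof}
At the maximum $G=0$ and $X=y^2q>0$. For $0<G\le1-1/c$ we have $\delta a\le c-1$ and $|H(G,cG)-c^2G|\le CG$, with $C=C(c,p)$. At a point where $X=cG$, equation \eqref{Xdot} therefore gives $\dot X-c\dot G\ge(y^2-C)G$. For $y_*^2>C$ the inequality $X>cG$ persists, so $G$ increases to $1-1/c$. Now apply Lemma \ref{L2}.
\end{proof}

By Lemma \ref{L3}, a regular solution has finitely many zeros and critical points. By Lemma \ref{L1} it eventually decreases to $1-c$. It follows that it has a positive maximum, possibly at $y=0$. Its number $j\ge1$ of zeros is odd if $q_0>0$ and even if $q_0<0$. This proves the first statement of Theorem \ref{main}.

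A ring profile has $q_0>0$ and $q'<0$ for all $y>0$, because a minimum would have to be followed by another positive maximum. So $G>0$ on a ring profile for $y>0$.

\subsection{The threshold}

On a regular solution define $W=a/(\delta Y)$. Then
\begin{equation}\label{W}
X=-G(p-G)+\delta Z(1-W),\qquad \dot W=\frac{\Psi}{\delta^2Y}.
\end{equation}
We compare $X$ with functions $g=G\delta\,k(\delta)$. Expanding $H$ gives $g\,dg/dG-H(G,g)=G\,\mathcal N[k]$, where
\[
\mathcal N[k]=(p-1)(k-1-\delta)+\delta\Big[\delta k\Big(k-(1-\delta)\frac{dk}{d\delta}\Big)-k-1-\delta\Big].
\]
So at a point where $X=g$,
\begin{equation}\label{touch}
\dot g-\dot X=G\,\mathcal N[k]+\frac{y^2\Psi}{\delta}.
\end{equation}
Two choices of $k$ are needed:
\begin{align}
\mathcal N[c\delta-1]&=\Pi(\delta)\equiv(p-1)\big((c-1)\delta-2\big)+c\delta^3(2c\delta-c-3),\label{Pi}\\
\mathcal N[2+\delta]&=p-1-3\delta+5\delta^3+2\delta^4>0\qquad(0<\delta\le1).\label{N2}
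\end{align}
The inequality holds because $p\ge2$ and $1-3\delta+5\delta^3\ge1-2/\sqrt5$.

For the first choice $g-X=\Psi$. Since $H$ is a polynomial in $X$, we have
\begin{equation}\label{Psidot}
\dot\Psi=G\,\Pi(\delta)+A\Psi
\end{equation}
with a continuous coefficient $A$. We also note that
\[
\frac{d}{d\delta}\frac{\Pi}{\delta^3}=\frac{2(p-1)\big(3-(c-1)\delta\big)}{\delta^4}+2c^2 ,
\]
so $\Pi/\delta^3$ is strictly increasing in $\delta$ on $0<(c-1)\delta\le3$.

\begin{lemma}\label{L4}
A regular solution has no point at which $G>0$, $\Psi\le0$, $(c-1)\delta\le3$ and $\Pi(\delta)\le0$ all hold.
\end{lemma}

\begin{proof}
Suppose $y_a$ is such a point. Whenever $G>0$ and $\Psi\le0$ we have $X\ge G\delta a>0$, so $\delta$ decreases. Thus $\Pi<0$ just after $y_a$, and \eqref{Psidot} gives $\Psi<0$ there. While $\Psi<0$, $\delta$ keeps decreasing and $\Pi$ stays negative, so $\Psi$ cannot return to zero.

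Hence $W$ decreases for all $y>y_a$. Also $W(y_a)<1$, by \eqref{W} and $X>0$. Then $X\ge-p+Z\,(1-W(y_a))/c\to\infty$, which contradicts $G<1$.
\end{proof}

For $q_0>0$, the Taylor series of \eqref{qeq} at $y=0$ gives
\begin{equation}\label{series}
G=\frac{q_0\,y^2}{p+2}+O(y^4),\qquad X=2G+\xi G^2+O(G^3),
\end{equation}
with
\begin{equation}\label{xi}
\xi=-\frac{3p+4}{p+4}-\frac{(p+2)(c-3)}{(p+4)\,q_0}.
\end{equation}
Therefore
\begin{equation}\label{Psiser}
\Psi=(c-3)G-(2c-1+\xi)G^2+O(G^3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $c\le3$. Then $(c-1)\delta\le2$ for $\delta\le1$, and $\Pi(1)=(c-3)(p-1+c)\le0$. So $\Pi<0$ for $0<\delta<1$.

A non-constant regular solution has a positive maximum, and $G>0$ just after it. If the maximum is at $y>0$, then $\Psi=-y^2q<0$ there. If it is at $y=0$, then $\Psi<0$ just after it by \eqref{Psiser}; for $c=3$ this uses $\xi>-3$. Both cases contradict Lemma \ref{L4}.
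\end{proof}

\subsection{Existence}\label{exist}

For $q_0>1-c$ with $q_0\ne0$, let $\nu(q_0)$ be the number of zeros of $q$ before $Y$ vanishes, or the total number if $Y$ never vanishes. Fix $j\ge1$ and $c>2j+1$. Let $I=(0,\infty)$ if $j$ is odd, and $I=(1-c,0)$ if $j$ is even. The set $B=\{q_0\in I:\nu(q_0)>j\}$ is open.

\emph{Small $|q_0|$ belong to $B$.} As $q_0\to0$, $q/q_0$ tends in $C^1_{\rm loc}$ to the Kummer function $M(-\frac{c-1}2,\frac p2+1,\frac{y^2}2)$. This function has $\lceil(c-1)/2\rceil\ge j+1$ positive zeros \cite[\S13.9]{DLMF}.

\emph{The other end of $I$ does not.} If $q_0$ is close to $1-c$, then $q<0$ on $[0,y_*]$, and Lemma \ref{L3} gives $\nu\le2$.

Now let $q_0$ be large. As long as $q\ge1$ and $G\le1$, we have $G\ge0$ and, by \eqref{X},
\[
y^2-p\le X\le q_0y^2 .
\]
The upper bound gives $G\le q_0y^2/2$, so $Y\ge e^{-1/4}q_0$ for $y\le q_0^{-1/2}$. Since $yY$ increases while $G<1$, it follows that $Y\ge e^{-1/4}\sqrt{q_0}/y$ afterwards. Fix $y_1>\sqrt p$ with $\int_{\sqrt p}^{y_1}(y^2-p)\,dy/y>1$. For large $q_0$, locally uniformly in $c$, we then have $q>1$ on $[0,y_1]$ as long as $G\le1$. The lower bound on $X$ forces $G$ to reach $1$ before $y_1$. By Lemma \ref{L2}, $\nu=1$ and $Y$ vanishes.

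\begin{proof}[Proof of Theorem \ref{main}(c)]
By the above, $B$ has a boundary point $\bar q\in I$, and $i=\nu(\bar q)\le j$. If $Y$ vanished on this solution, $\nu$ would be constant near $\bar q$, because all the zeros involved are simple. So the solution is regular, and $i\equiv j\pmod2$.

Choose $y_b>y_*$ beyond its last zero. Nearby solutions have $i$ zeros on $[0,y_b]$ and are negative at $y_b$. By Lemma \ref{L3} they have at most two more zeros. Some of them lie in $B$, so $i+2>j$. Hence $i=j$.
\end{proof}

\subsection{Uniqueness}\label{uniq}

\begin{lemma}\label{L5}
On a ring profile, for all $y>0$,
\[
\Psi>0,\qquad 0<X<G\delta(2+\delta).
\]
As $y\to\infty$, $W$ increases to $1$ and $G$ increases to $1-1/c$.
\end{lemma}

\begin{proof}
By part (a), $c>3$. The inequalities hold for small $y$ by \eqref{series} and \eqref{Psiser}. As long as $\Psi\ge0$, $X$ cannot reach $G\delta(2+\delta)$, by \eqref{touch} and \eqref{N2}.

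Suppose $\Psi$ has a first zero. There $G\delta a=X<G\delta(2+\delta)$, which means $(c-1)\delta<3$. Also $G\Pi=\dot\Psi\le0$ there. This contradicts Lemma \ref{L4}. So $\Psi>0$ everywhere, the upper bound on $X$ holds everywhere, and $W$ increases.

Since $\delta Z\to\infty$ and $G$ is bounded, \eqref{W} forces $W\to1$. Then $a=W\delta Y\to0$, so $G\to1-1/c$.

It remains to show $X>0$. The derivative of \eqref{X} can also be written as
\[
\dot X=(2+2G-p-Z+cy^2)X+G\delta\Big[2+\frac{2(p-1)}{\delta}-Z\Big].
\]
At a first zero of $X$ the square bracket is non-positive. It is strictly decreasing wherever $X\le0$, because there $Z$ increases and $\delta$ does not decrease. Hence $X<0$ from then on. Then $a$ increases, contradicting $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Existence is the case $j=1$ of (c). By Lemma \ref{L5} we may use $G\in(0,1-1/c)$ as the independent variable on a ring profile. Then
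\[
\frac{d\ln y}{dG}=\frac1X,\qquad \frac{d\ln Y}{dG}=-\frac GX,\qquad X\frac{dX}{dG}=H(G,X)-\frac{y^2(G\delta a-X)}{\delta}.
\]
Take two ring profiles, labelled so that the first has the larger $q_0$. By \eqref{series}, \eqref{xi} and $c>3$, we have $y_2>y_1$ and $X_2<X_1$ for small $G$. The ratio $y_2/y_1$ increases while $X_2<X_1$. At a first point with $X_1=X_2=X$ we would have
\[
X\,\frac{d(X_1-X_2)}{dG}=\frac{(y_2^2-y_1^2)\,\Psi}{\delta}>0,
\]
which is impossible. So $X_2<X_1$ throughout.

The ratio $Y_1/Y_2$ therefore increases from an initial value greater than $1$. But at equal $G$ we have $Y_1/Y_2=W_2/W_1$, and this tends to $1$. Hence the ring profile is unique. Call its initial value $q_*(c)$.

The function $q_*$ is bounded for $c$ bounded, by appendix \ref{exist}. Let $c_k\to c\ge3$ and $q_*(c_k)\to\bar q$. If $\bar q>0$, the limit solution can neither reach $Y=0$ nor have a second zero, since both conditions are open. It is then a ring profile, so $c>3$ and $\bar q=q_*(c)$. If $c>3$, then $\bar q=0$ is excluded, because the Kummer function has at least two zeros. Thus $q_*$ is continuous on $(3,\infty)$, and $q_*\to0$ as $c\downarrow3$.
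\end{proof}

We record one consequence. The set $(0,\infty)\setminus\{q_*\}$ is the disjoint union of two open sets: the data with $\nu>1$, and the data for which $\nu=1$ and $Y$ vanishes. The first contains the small data and the second the large data. So they are $(0,q_*)$ and $(q_*,\infty)$ respectively.

\subsection{The thin limit}\label{thinapp}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $c\ge10$. Since $X<3G\delta$, the ratio $\delta/Y^3$ increases with $y$. Since $X>0$, \eqref{X} gives $G+q\delta>0$, that is, $\delta(c-Y)<1$. So $\delta<4/c$ at the point where $Y=3c/4$, and at all later points. At earlier points,
\begin{equation}\label{db}
\delta\le\frac4c\Big(\frac{4Y}{3c}\Big)^3<\frac{10}{c}\Big(\frac Yc\Big)^3 .
\end{equation}
At $y=0$ we have $\delta=1$, so $Y(0)>c$. As $Y$ decreases to $0$, $P'=y(Y-c)$ changes sign exactly once, at a point $y_0>0$.

At $y_0$ we have $q=1$ and $\delta_0\equiv\delta(y_0)<10/c$. Equation \eqref{X} gives
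\[
y_0^2=p-1-(p-2)\delta_0-\delta_0^2+X(y_0),\qquad 0<X(y_0)<2\delta_0 .
\]
This proves the explicit bounds for $p=2$, and $y_0^2=p-1+O(1/c)$ in general.

Let $V=yY=P'+cy$. Then $\dot V=\delta V$ and $V(y_0)=cy_0$. For $y<y_0$ we have $Y/c\le y_0/y$, so \eqref{db} gives $\delta\le(10/c)\max\{1,(y_0/y)^3\}$ for all $y$. On compact subsets of $(0,\infty)$ it follows that $V'=O(1)$. With $\eta=y-y_0$,
\[
V=cy_0+O(|\eta|),\qquad P=P(y_0)-\tfrac12c\,\eta^2+O(\eta^2).
\]
This proves the second estimate in \eqref{thin}.

Equation \eqref{qeq} is equivalent to
\[
(y^{p-1}mV')'=y^{p-3}\,mV\,(p-1-y^2).
\]
Integrate this over $[y_0/2,2y_0]$. The boundary terms are exponentially small in $c$ relative to $m(y_0)$. So, up to an exponentially small error, the mean of $y^2$ with the weight $y^{p-3}mV$ is $p-1$. This weight is proportional to
\[
\Big[1+\frac{(p-3)\eta}{y_0}+O(\eta^2)+O(|\eta|/c)\Big]e^{-c\eta^2/2}.
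\]
Hence $\langle\eta\rangle=(p-3)/(cy_0)+O(c^{-3/2})$ and $\langle\eta^2\rangle=1/c+O(c^{-3/2})$. Substituting in $y_0^2+2y_0\langle\eta\rangle+\langle\eta^2\rangle=p-1$ gives the first estimate in \eqref{thin}.
\end{proof}

On $(0,y_0]$ we have $0<V\le cy_0$, and $V/(cy_0)\to1$ pointwise. So $P(y_0)-P(0)=\frac12cy_0^2(1+o(1))$. This is the depth of the dimple quoted in the discussion.

\subsection{Fast rotation}\label{norot}

Put $x=\sqrt{c_0+1}\,y$ and $Q=x^{-1}dP/dx$. Differentiating \eqref{rot} gives
\[
(x^3mQ_x)_x=-x^3m\,(Q^2+Q+\varpi^2).
\]
For $\varpi^2\ge1/4$ the right side is non-positive. So on a non-constant solution $Q$ decreases and $|x^3mQ_x|$ increases.

Suppose such a solution exists for all $x$, and argue as in Lemma \ref{L1}. If $Q\to-\infty$, it blows up at finite $x$. A finite limit must be a root of $Q^2+Q+\varpi^2$, hence equal to $-1/2$. Then $m$ decays like a Gaussian and $|Q_x|\to\infty$. Both cases are contradictory.

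\section{Closing the membrane}\label{close}

\begin{proof}[Proof of Theorem \ref{closed}]
Shoot \eqref{exact} from the axis $z=0$, with $\phi=0$ and $u(0)=-pq_0/(c+1)$. In the variables \eqref{scale}, equation \eqref{exact} is a regular perturbation of \eqref{ueq} in $1/n$, with the same type of singular point at $y=0$. So its solutions converge in $C^2$, locally uniformly in $q_0$, on every compact interval on which the limit solution exists.

In this limit $\phi>0$ corresponds to $q<0$. The condition
\[
N_\sigma=\sin\chi\sin\phi-\sin z\cos\chi\cos\phi<0
\]
corresponds to $Y>0$.

Choose $y_b$ beyond the zero of the ring profile, so large that $u(y_b)<0$. Take $q_-<q_*<q_+$ close to $q_*$. For large $n$, all solutions with $q_0\in[q_-,q_+]$ are close to the ring profile on $[0,y_b]$, and at $y_b$ they lie in the region
\[
\mathcal U=\{\phi>0,\ N_\sigma<0,\ 0<\chi<\chi_0\}.
\]
Inside $\mathcal U$ we have $\phi<\pi/2$, $z$ increases and $\chi$ decreases.

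\emph{Some solution stays in $\mathcal U$.} At a point with $\chi>0$ and $z<\pi/2$, a solution can leave $\mathcal U$ only through $\phi=0$ or through $N_\sigma=0$. These cannot happen together. We check that both exits are transversal.

At $\phi=0$, \eqref{exact} gives $\cos z\,\phi_\sigma=-E(\chi)$, where
\[
E(\chi)=n\cot\chi-\tan\chi-\frac{2\kappa}{\cos\chi}.
\]
This function is decreasing and vanishes at $\chi_0$, so $\phi_\sigma<0$.

Suppose $N_\sigma=N_{\sigma\sigma}=0$ at some point. Then the round sphere $N=\text{const}$ through that point has the same tangent and curvature as our curve. The sphere satisfies \eqref{soap} at that point, and hence everywhere. By uniqueness for \eqref{exact} our curve would be that sphere, which it is not.

So the two kinds of exit define disjoint open subsets of $[q_-,q_+]$. By the end of appendix \ref{uniq}, for large $n$ the first contains $q_-$ and the second contains $q_+$. Some initial value belongs to neither, and its solution stays in $\mathcal U$ for as long as it exists.

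\emph{This solution reaches $\chi=0$ inside the static patch.} Use the parameter $\tau$ with $d\tau=d\sigma/\cos z$, so that
\[
\chi_\tau=-\sin\phi,\qquad z_\tau=\cos z\cos\phi .
\]
Let $\chi_b<\chi_0$ be the value of $\chi$ at $y_b$. Since $1-\cos\phi\le\sin\phi$ in $\mathcal U$, \eqref{exact} gives
\[
\phi_\tau\le-E(\chi_b)+C\sin\phi,
\]
with a constant $C$ that may depend on $n$. Now $\int\sin\phi\,d\tau\le\chi_b$ and $\phi>0$, so the range of $\tau$ is finite. Hence $z$ stays bounded away from $\pi/2$. The solution can then end only by $\chi\to0$.

\emph{It closes smoothly.} Near the end, \eqref{exact} reads $\phi_\tau=-n\cot\chi\cos\phi+O(1)$. Therefore
\[
\frac{d}{d\chi}\big(\sin^n\!\chi\,\cos\phi\big)=\sin^n\!\chi\,\big(n\cot\chi\cos\phi+\phi_\tau\big)=O(\chi^n).
\]
So $\cos\phi=O(\chi)$, and $\phi_\tau$ is bounded. The membrane is thus a $C^{1,1}$ graph $z(\chi)$ across $\chi=0$, where the $S^n$ shrinks. It solves the quasilinear elliptic equation \eqref{soap}, so it is smooth.

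The whole curve is a graph over $z$ that joins the two axes. The membrane is therefore an embedded $S^{D-2}$. It is not spherically symmetric, because $N$ is not constant on it. Finally, letting $q_\pm\to q_*$ slowly as $n\to\infty$ gives the convergence to the ring profile.
\end{proof}

\end{document}
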